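\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\wF}{\widetilde F}
\newcommand{\wH}{\widetilde H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} {\bf #2}}

\begin{document}

\title[Persistent currents in disordered superconductors]{Phase stiffness and
persistent currents in the BCS theory of disordered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the BCS functional with on-site attraction on a large discrete torus of
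dimension $d\ge2$, in a bounded i.i.d.\ potential of arbitrary strength. At any
temperature $T\ge0$ where the normal state is linearly unstable, we prove that the
superfluid stiffness stays positive in the thermodynamic limit. We also construct
local minimizers with any prescribed winding number, which trap flux in units of
$h/2e$ and carry a persistent current. The results hold even when all one-electron
states are localized. The proof rests on a global lower bound of Ginzburg-Landau
type, whose random weights are shown to have all negative moments.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $\Lambda=(\Z/L\Z)^d$, identified with $\{0,\dots,L-1\}^d$.
Let $(V_x)_{x\in\Z^d}$ be i.i.d.\ real random variables whose law has compact
support $\Sigma$. An electron on $\Lambda$ has the Hamiltonian
\[
(h_\phi\psi)(x)=(V_x-\mu)\psi(x)-\sum_{j=1}^d
\big(e^{-i\phi_j/L}\psi(x+e_j)+e^{i\phi_j/L}\psi(x-e_j)\big).
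\]
Here $\mu$ is the chemical potential, and $\phi\in\R^d$ lists the magnetic fluxes
through the holes of the torus. In these units $h/2e$ equals $\pi$.

A \emph{state} is a Hermitian matrix $0\le\Gamma\le1$ on
$\C^\Lambda\oplus\C^\Lambda$. Its diagonal blocks describe spin-up electrons and
spin-down holes, and its upper right block $\alpha$ is the Cooper pair wave
function. At temperature $T\ge0$ and attraction $U>0$, the
Bardeen-Cooper-Schrieffer (BCS) free energy is
\begin{equation}\label{BCS}
\F_\phi(\Gamma)=\Tr\left[\begin{pmatrix}h_\phi&0\\0&-\bar h_\phi\end{pmatrix}\Gamma\right]
-TS(\Gamma)-U\sum_{x\in\Lambda}|\alpha(x,x)|^2,
\end{equation}
where $S(\Gamma)=-\Tr[\Gamma\log\Gamma+(1-\Gamma)\log(1-\Gamma)]$. The order
parameter is $\Delta_\Gamma(x)=-U\alpha(x,x)$, and $|\Delta_\Gamma|\le U/2$. We set
$E_L=\min\F_0$, and we are concerned with the limit $L\to\infty$.

A nonzero order parameter does not by itself make a superconductor. One also needs
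\emph{stiffness}: a flux $\phi$ should cost an energy of order $|\phi|^2L^{d-2}$.
Byers and Yang \cite{BY} explained how flux quantization and persistent currents
come from such a dependence on the flux. In a strongly disordered sample, where the
electrons are localized \cite{AM} and the pairs concentrate on islands, it is not
clear that any stiffness survives.

For weak disorder the question was treated by Anderson \cite{An} and by Abrikosov
and Gor'kov \cite{AG}, using approximations in which the order parameter is
uniform. Ma and Lee \cite{ML} argued that superconductivity persists into the
localized regime. Numerical solutions of the Bogoliubov-de Gennes equations, with a
Hartree term, show islands and a strongly reduced stiffness \cite{GRT,SBCL}; see
also \cite{Lau}. The bounds of \cite{PTR} for disordered systems are upper bounds,
and the lower bound of \cite{PT} concerns flat bands of clean crystals.

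On the mathematical side, the linear criterion for pairing was established in the
translation invariant case in \cite{HHSS}. Ginzburg-Landau theory was derived in
\cite{FHSS,DHM}, close to the critical temperature and for weak, slowly varying
fields. Persistent currents are known to exist in Ginzburg-Landau theory on
multiply connected domains \cite{RS}. These results do not reach disorder on the
atomic scale. To our knowledge, it has remained open whether the BCS functional has
positive stiffness or persistent currents at any fixed nonzero strength of such
disorder. We prove both, for every strength.

\subsection{Statement of main result}

\subsubsection*{The pairing condition}
Let $\nu=T\sum_{k\ge0}\delta_{(2k+1)\pi T}$ if $T>0$, and let $\nu=d\omega/2\pi$ on
$(0,\infty)$ if $T=0$. For $V'\in\Sigma^{\Z^d}$, let $h'$ be the operator on
$\ell^2(\Z^d)$ with potential $V'$ and no flux. Its pair susceptibility is
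\[
\chi^{V'}(x,y)=2\int|(h'-i\omega)^{-1}(x,y)|^2\,d\nu(\omega).
\]
Let $\lambda_T(V')\in(0,\infty]$ be the supremum of
$\sum\chi^{V'}(x,y)f_xf_y$ over finitely supported $f\ge0$ with $\sum f_x^2=1$, and
let $\lambda_T=\sup_{V'}\lambda_T(V')$. We will see that $\lambda_T(V)=\lambda_T$
almost surely. Thus
\begin{equation}\label{P}
U\lambda_T>1
\end{equation}
is the usual condition that the normal state be linearly unstable.

\subsubsection*{The winding number}
Given a state $\Gamma$, define
\begin{equation}\label{W}
v_x=\frac{\Delta_\Gamma(x)}{\max(|\Delta_\Gamma(x)|,1/L)},\qquad
W_j(\Gamma)=\frac1{2\pi L^{d-1}}\sum_{x\in\Lambda}\im(\bar v_xv_{x+e_j}).
\end{equation}
The vector $W(\Gamma)\in\R^d$ depends continuously on $\Gamma$. If
$v_x=e^{2\pi in\cdot x/L}$ with $n\in\Z^d$, then $W\to n$ as $L\to\infty$.

\begin{theorem}\label{main}
Let $d\ge2$, $T\ge0$, and assume \eqref{P}. There is a deterministic $c_*>0$ such
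that, almost surely, the following holds for every $M\ge1$ and all large $L$. The
errors $o(1)$ are uniform in $\Gamma$, in $|\phi|\le M$, and in $n\in\Z^d$ with
$|n|\le M$.
\begin{enumerate}
\item[(i)] The stiffness is positive:
\[
c_*\dist(\phi,\pi\Z^d)^2-o(1)\le\frac{\min\F_\phi-E_L}{L^{d-2}}
\le\dist(\phi,\pi\Z^d)^2+o(1).
\]
\item[(ii)] If $\F_\phi(\Gamma)\le E_L+ML^{d-2}$, then for some $k\in\Z^d$,
\[
W(\Gamma)=k+o(1),\qquad
\frac{\F_\phi(\Gamma)-E_L}{L^{d-2}}\ge c_*|\phi-\pi k|^2-o(1).
\]
\item[(iii)] $\F_\phi$ has a local minimizer $\Gamma_n$ with $W(\Gamma_n)=n+o(1)$ and
\[
c_*|\phi-\pi n|^2-o(1)\le\frac{\F_\phi(\Gamma_n)-E_L}{L^{d-2}}\le|\phi-\pi n|^2+o(1).
\]
\item[(iv)] Let $\kappa_L>0$ satisfy $2\pi^2|n|^2\kappa_L\le c_*L^{d-2}$. Then
$\mathcal G(\Gamma,\phi)=\F_\phi(\Gamma)+\frac12\kappa_L|\phi|^2$ has a local
minimizer with $W(\Gamma)=n+o(1)$ and
\begin{equation}\label{fluxq}
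c_*|\phi-\pi n|^2\le\tfrac12\pi^2|n|^2\kappa_LL^{2-d}+o(1).
\end{equation}
Its current $-\nabla_\phi\F_\phi(\Gamma)$ equals $\kappa_L\phi$, and is nonzero if
$n\ne0$.
\end{enumerate}
\end{theorem}

In (iv) there is no applied field. The flux is generated by the current, and
$1/\kappa_L$ is the self-inductance of the sample. When $\kappa_L\ll L^{d-2}$,
\eqref{fluxq} says that the trapped flux is $n\,h/2e+o(1)$. When $\kappa_L$ is a
small multiple of $L^{d-2}$, the current has order $L^{d-2}$.

By (ii), no continuous path along which the free energy does not increase can
change the winding number of $\Gamma_n$. This applies for all times to the
Bogoliubov-de Gennes evolution, which conserves $\F_\phi$. Likewise, in (iv), a
path that reaches $|\phi-\pi n|=1$ must raise $\mathcal G$ by at least
$\frac12c_*L^{d-2}$.

\subsection{The range of validity}
Condition \eqref{P} is satisfied at low temperature, and it cannot be relaxed.

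\begin{proposition}\label{range}
Almost surely $\lambda_T(V)=\lambda_T$. Moreover:
\begin{enumerate}
\item[(a)] If $\mu\in\Sigma+(-2d,2d)$, then for every $U>0$ there is $T_0>0$ such
that \eqref{P} holds for $0\le T<T_0$.
\item[(b)] If $T>0$ and $U\lambda_T<1$, then for large $L$ every minimizer of
$\F_\phi$ has $\Delta_\Gamma=0$, and $\min\F_\phi=E_L+o(1)$.
\end{enumerate}
\end{proposition}

So, for the functional \eqref{BCS} in dimension $d\ge2$, stiffness appears as soon
as the normal state becomes unstable. Disorder does not produce an intermediate
phase that is paired but insulating. The role of rare regions behind (a) was
pointed out by Dodaro and Kivelson \cite{DK}.

These are statements about mean-field theory. Functional \eqref{BCS} contains
neither a Hartree term nor fluctuations of the order parameter. The constant $c_*$
can be extremely small, and $n$ is fixed before $L\to\infty$.

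\subsection{The local minimization method}
Let $f_T(s)=T\log(2\cosh(s/2T))$ and $f_0(s)=|s|/2$. For $\Delta\in\C^\Lambda$, seen
as a diagonal matrix, set
\[
H_\Delta=\begin{pmatrix}h_\phi&\Delta\\ \bar\Delta&-\bar h_\phi\end{pmatrix},
\qquad F_\phi(\Delta)=\frac{\|\Delta\|^2}U-\Tr f_T(H_\Delta).
\]
We start from the following standard identity.

\begin{lemma}\label{split}
For every state $\Gamma$ and every $\Delta$,
\begin{equation}\label{spl}
\F_\phi(\Gamma)+\frac{\|\Delta-\Delta_\Gamma\|^2}U
=\Tr(H_\Delta\Gamma)-TS(\Gamma)+\frac{\|\Delta\|^2}U\ \ge\ F_\phi(\Delta).
\end{equation}
Equality holds for the Fermi state $\Gamma=(1+e^{H_\Delta/T})^{-1}$, understood as
a limit if $T=0$. In particular $\F_\phi(\Gamma)\ge F_\phi(\Delta_\Gamma)$ and
$\min\F_\phi=\min F_\phi$.
\end{lemma}

\begin{proof}
Expand the square, then use the Gibbs variational principle and $\Tr H_\Delta=0$.
\end{proof}

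A local minimizer $\Gamma$ of $\F_\phi$ minimizes the convex middle expression in
\eqref{spl} with $\Delta=\Delta_\Gamma$, because the two functionals differ by a
term of second order. This is the Bogoliubov-de Gennes equation. For $T>0$ it reads
$\Gamma=(1+e^{H_{\Delta_\Gamma}/T})^{-1}$.

The main point is a lower bound for $F_\phi$ that holds far from the minimizer. For
$\phi=0$ and $\Delta=au$, with $0\le a\le U$ and $|u|=1$, it states that
\[
F_0(\Delta)-E_L\ \ge\ c\sum_{x\sim y}a_xa_y|u_x-u_y|^2
+c\sum_x\big(a_x^2-a_0(x)^2\big)^2,
\]
where $a_0$ is the nonnegative minimizer and $c$ does not depend on $L$. The first
term comes from a Cauchy-Schwarz inequality for determinants. It is related to
Lieb's reflection positivity in spin space \cite{Li} and to the inequalities used
in \cite{BLS}. The second term comes from convexity in the variable $a^2$, an
analogue of the convexity of \cite{BBL}.

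The weights degenerate in regions where the disorder suppresses pairing. We show
that $a_0$ decays at most exponentially into such a region, whereas a region of
radius $r$ has probability at most $Ce^{-cr^d}$. For $d\ge2$ this gives all
negative moments of the weights, and a harmonic mean bound as in \cite{Le} yields
the stiffness.

Finally we minimize over
\begin{equation}\label{class}
\mathcal S_n=\{\Gamma:\ |W(\Gamma)-n|\le\tfrac12\}.
\end{equation}
At low energy $W$ is nearly an integer vector, so the constraint is not saturated.
Arguments of this type were used for the Ginzburg-Landau energy in \cite{RS}, with
homotopy classes, and in \cite{CS}, with an approximately quantized functional.

\medskip
Section 2 contains the two matrix inequalities. Section 3 bounds the pairing
amplitude from below. Section 4 gives a test state in $\mathcal S_n$, and Section 5
proves the energy lower bound and the quantization of $W$. The proofs of Theorem
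\ref{main} and Proposition \ref{range} are completed in Section 6.

\section{Preliminaries}

Positive constants $c,C$ depend only on $d,U,T,\mu$ and the law of $V$, unless
otherwise stated. We take $L\ge3$ and put $b=2d+\max_{s\in\Sigma}|s-\mu|+U$.

For $a\in[0,\infty)^\Lambda$ we introduce the auxiliary energy
\[
\wH_a=\begin{pmatrix}h_\phi&a\\a&-h_\phi\end{pmatrix},\qquad
\wF_\phi(a)=\frac{\|a\|^2}U-\Tr f_T(\wH_a).
\]
Since $h_0$ is real, $\wF_0(a)=F_0(a)$. If $a\le U$, then $\|\wH_a\|\le b$.

For $\omega>0$ write $G=(h_\phi-i\omega)^{-1}$ and $R=a^{1/2}Ga^{1/2}$. We have
\[
f_T(s)-f_T(0)=\int\log(1+s^2/\omega^2)\,d\nu(\omega).
\]
Taking Schur complements in $H_\Delta-i\omega$ and $\wH_a-i\omega$ gives, for
$\Delta=au$ with $|u|=1$,
\begin{align}
F_\phi(\Delta)&=F_\phi(0)+\frac{\|a\|^2}U
-2\int\log|\det(1+\bar R\,\bar uRu)|\,d\nu,\label{det1}\\
\wF_\phi(a)&=F_\phi(0)+\frac{\|a\|^2}U-2\int\log\det(1+R^*R)\,d\nu.\label{det2}
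\end{align}
A bar denotes entrywise conjugation.

Every frequency $\omega$ will contribute with a favorable sign. Quantitative bounds
can therefore be taken from the single window
\[
I=[4b^2,\,4b^2+2\pi T+1],\qquad\nu(I)>0.
\]
If $Y$ is Hermitian, $\|Y\|\le b$ and $\omega\in I$, then
\[
(Y-i\omega)^{-1}=-\sum_{k\ge0}\frac{Y^k}{(i\omega)^{k+1}}
=\frac i\omega+\frac Y{\omega^2}+Y',\qquad\|Y'\|\le\frac{2b^2}{\omega^3}.
\]
It follows that
\begin{equation}\label{large}
|(Y-i\omega)^{-1}(x,x)|\ge\frac1{2\omega},\qquad
|(Y-i\omega)^{-1}(x,y)|\ge\frac1{2\omega^2}\ \text{ if }x\ne y,\ |Y(x,y)|=1.
\end{equation}

\begin{lemma}\label{phase}
For all $\Delta=au$ we have $F_\phi(\Delta)\ge\wF_\phi(a)$. If $a\le U$, then
\[
F_\phi(\Delta)\ge\wF_\phi(a)+c\sum_{x,j}a_xa_{x+e_j}
\big|u_{x+e_j}-e^{2i\phi_j/L}u_x\big|^2-CL^d4^{-L}.
\]
\end{lemma}

\begin{proof}
For square matrices $P,Q$, consider the isometries
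\[
J_P=\begin{pmatrix}1\\P\end{pmatrix}(1+P^*P)^{-1/2},\qquad
J_Q^\perp=\begin{pmatrix}-Q^*\\1\end{pmatrix}(1+QQ^*)^{-1/2}.
\]
The ranges of $J_Q$ and $J_Q^\perp$ are orthogonal complements. Hence $A=J_Q^*J_P$
and
\[
B=(J_Q^\perp)^*J_P=(1+QQ^*)^{-1/2}(P-Q)(1+P^*P)^{-1/2}
\]
satisfy $A^*A=1-B^*B$, and so $|\det A|^2\le\exp(-\|B\|_\HS^2)$. This gives
\[
\frac{|\det(1+Q^*P)|^2}{\det(1+P^*P)\det(1+Q^*Q)}
\le\exp\left(-\frac{\|P-Q\|_\HS^2}{(1+\|P\|^2)(1+\|Q\|^2)}\right).
\]
Take $P=\bar uRu$ and $Q=R^{\mathsf T}$. Both determinants in the denominator equal
$\det(1+R^*R)$. By \eqref{det1} and \eqref{det2},
\begin{equation}\label{hs}
F_\phi(\Delta)-\wF_\phi(a)\ge\int\frac1{(1+\|R\|^2)^2}
\sum_{x,y}a_xa_y\big|G(y,x)-\bar u_xG(x,y)u_y\big|^2\,d\nu\ \ge\ 0.
\end{equation}

Now let $a\le U$, $\omega\in I$ and $y=x+e_j$. Then $\|R\|\le1$. A walk on $\Lambda$
from $x$ to $y$ with at most $L-2$ steps has total displacement $e_j$. Let
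$g=(h_0-i\omega)^{-1}(x,y)$, which is symmetric in $x,y$. The series for the
resolvent shows that
\[
G(x,y)=e^{-i\phi_j/L}g+O(2^{-L}),\qquad G(y,x)=e^{i\phi_j/L}g+O(2^{-L}).
\]
By \eqref{large}, $|g|\ge c$. Keeping only these terms in \eqref{hs} proves the
claim.
\end{proof}

The projection $\Pi=J_RJ_R^*$ has the block form
\[
\Pi=\begin{pmatrix}1-K&X^*\\X&K'\end{pmatrix},
\]
where $K=1-(1+R^*R)^{-1}$, $K'=1-(1+RR^*)^{-1}$ and $X=R(1+R^*R)^{-1}$. From
$\Pi^2=\Pi$ we get
\begin{equation}\label{proj}
X^*X=K-K^2,\qquad XX^*=K'-K'^2.
\end{equation}

\begin{lemma}\label{convex}
The function $\rho\mapsto\wF_\phi(\sqrt\rho)-c\|\rho\|^2$ is convex on
$[0,U^2]^\Lambda$. Moreover, for $a>0$ and $t\in\R^\Lambda$,
\begin{equation}\label{first}
\frac d{ds}\Big|_{s=0}\wF_\phi(ae^{st})
=2\sum_xt_x\left(\frac{a_x^2}U-\int(K+K')(x,x)\,d\nu\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$, assume $a>0$, and let $\Phi(a)=\log\det(1+R^*R)$. With
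$\mathbf t=\operatorname{diag}(-t,t)$,
\[
\Phi(ae^{st})=s\Tr t+\log\det(e^{-st}+R^*e^{st}R)
=\Phi(a)+s\Tr t+\log\det(J_R^*e^{s\mathbf t}J_R).
\]
The first derivative at $s=0$ is $\Tr t+\Tr\Pi\mathbf t=\Tr t(K+K')$. This proves
\eqref{first}, since $0\le K,K'\le\min(1,\|a\|_\infty^2/\omega^2)$ allows
differentiation under the integral. The second derivative is
\[
\Tr\Pi\mathbf t^2-\Tr\Pi\mathbf t\Pi\mathbf t
=\Tr t^2(K+K')-\Tr tKtK-\Tr tK'tK'+2\Tr tX^*tX.
\]
Using $2t_xt_y\le t_x^2+t_y^2$ and \eqref{proj}, we bound the last term by
$\Tr t^2(K-K^2+K'-K'^2)$. Also,
\[
\Tr t^2K^2+\Tr tKtK=\frac12\sum_{x,y}(t_x+t_y)^2|K(x,y)|^2\ge2\sum_xt_x^2K(x,x)^2,
\]
and the same expression for $K'$ is nonnegative. The second derivative is thus at
most $2\Tr t^2(K+K')-2\sum_xt_x^2K(x,x)^2$.

Along a segment $\rho+s\sigma$, with $\rho=a^2$, we have
$\sqrt{\rho+s\sigma}=a\exp(st-s^2t^2+O(s^3))$ for $t=\sigma/2\rho$. The term
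$-s^2t^2$ contributes $-2\Tr t^2(K+K')$ to the second derivative. Therefore
\[
\frac{d^2}{ds^2}\Big|_{s=0}\Phi(\sqrt{\rho+s\sigma})
\le-\frac12\sum_x\sigma_x^2\frac{K(x,x)^2}{\rho_x^2}\le0.
\]
If $\omega\in I$ and $a\le U$, then $K\ge\frac12R^*R$. By \eqref{large},
$K(x,x)\ge\frac12\rho_x|G(x,x)|^2\ge c\rho_x$. The convexity now follows from
\eqref{det2}, and it extends to the closed cube by continuity.
\end{proof}

\section{Lower bound for the pairing amplitude}

From now until the proof of Proposition \ref{range} we assume \eqref{P}.

\begin{proposition}\label{amp}
There are $\theta\in(0,1)$ and a stationary ergodic field $m_x\in(0,1]$,
$x\in\Z^d$, with $\mathbb E\,m_0^{-q}<\infty$ for every $q$, such that the
following holds almost surely for large $L$. For every $\phi$, $\wF_\phi$ has a
minimizer $a_\phi$ satisfying
\begin{equation}\label{ampb}
L^{-1/4}\le m_x\le a_\phi(x)\le U,\qquad a_\phi(y)\ge\theta a_\phi(x)
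\end{equation}
for all $x\in\Lambda$ and all neighbors $y$ of $x$ on the torus.
\end{proposition}

\begin{proof}
For $0<\sigma<U$, let $a>0$ minimize $\wF_\phi(a)-\sigma\sum_x\log a_x$. We prove
\eqref{ampb} for $a$, with bounds independent of $\sigma$. A limit point as
$\sigma\to0$ then minimizes $\wF_\phi$ and satisfies the same bounds.

Since $f_T$ is $\frac12$-Lipschitz, $|\partial_{a_x}\Tr f_T(\wH_a)|\le1$. Hence
$2a_x/U\le1+\sigma/a_x$, which gives $a\le U$.

\step1{The amplitude is a supersolution.}
Let $\widehat G$ be the upper left block of $(\wH_a-i\omega)^{-1}$. Then
$\widehat G=(G^{-1}+aG^*a)^{-1}$, so that
\[
a^{1/2}\widehat Ga^{1/2}=(R^{-1}+R^*)^{-1}=X.
\]
By \eqref{first} and \eqref{proj},
\[
\frac{a_x^2}U\ge\int(K+K')(x,x)\,d\nu\ge\int(X^*X+XX^*)(x,x)\,d\nu.
\]
In other words,
\begin{equation}\label{super}
a_x\ge U\sum_y\widehat\chi(x,y)a_y,\qquad
\widehat\chi(x,y):=\int\big(|\widehat G(x,y)|^2+|\widehat G(y,x)|^2\big)\,d\nu.
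\end{equation}
By \eqref{large}, $\widehat\chi(x,y)\ge c$ for neighbors. This proves
$a_y\ge\theta a_x$. Next, $\widehat\chi$ is symmetric and nonnegative, and
$2f_xf_y\le f_x^2a_y/a_x+f_y^2a_x/a_y$. So \eqref{super} implies
\begin{equation}\label{schur}
U\sum_{x,y}\widehat\chi(x,y)f_xf_y\le\sum_xf_x^2\qquad\text{for all }f\in\R^\Lambda.
\end{equation}

\step2{Good cubes carry a definite amplitude.}
By \eqref{P} and monotone convergence, we can choose $V'\in\Sigma^{\Z^d}$, a
finitely supported $f\ge0$ with $\sum f_x^2=1$, and a compact interval
$J\subset(0,\infty)$, such that
\begin{equation}\label{unst}
2U\int_J\sum_{x,y}f_xf_y|(h'-i\omega)^{-1}(x,y)|^2\,d\nu>1.
\end{equation}
Given $\varepsilon>0$, there are polynomials $p_\omega$, $\omega\in J$, with bounded
degrees and coefficients, such that $|p_\omega(s)-(s-i\omega)^{-1}|\le\varepsilon$
on $[-b,b]$. Choose a cube $Q$, with $\ell$ sites per side, containing every walk
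that starts in $\operatorname{supp}f$ and has length at most the largest degree.

Call a translate $z+Q$ \emph{good} if $|V_{z+x}-V'_x|\le\tau$ for all $x\in Q$,
where $\tau\in(0,1)$ is fixed below. This event has a probability $p>0$. Suppose
that $z+Q\subset\Lambda$ is good, that $L>\ell$, and that $a\le\tau$ on $z+Q$.
Inside the cube the flux can be removed by a gauge transformation. Comparing
$p_\omega(\wH_a)$ with $p_\omega(h')$, we obtain, for $x,y\in\operatorname{supp}f$
and $\omega\in J$,
\[
\Big||\widehat G(z+x,z+y)|-|(h'-i\omega)^{-1}(x,y)|\Big|
\le2\varepsilon+C_\varepsilon\tau.
\]
Choose $\varepsilon$, and then $\tau$, small. Then \eqref{unst} contradicts
\eqref{schur} applied to $f(\cdot-z)$. Thus $\max_{z+Q}a\ge\tau$ for every good cube
in $\Lambda$.

\step3{Negative moments.}
For $x\in\Z^d$, let $r_x$ be the least integer $r$ such that each of the $2^d$ cubes
of side $r$ with a corner at $x$ contains a good translate of $Q$. Disjoint
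translates are independent, so
\[
\mathbb P(r_x>r)\le2^d(1-p)^{\lfloor r/\ell\rfloor^d}.
\]
Set $m_x=\tau\theta^{dr_x}$. This field is stationary and ergodic. Because $d\ge2$,
all its negative moments are finite. By Markov's inequality and the Borel-Cantelli
lemma, almost surely $\min_\Lambda m\ge L^{-1/4}$ for large $L$. In particular
$r_x\le C\log L$ on $\Lambda$, so one of the $2^d$ cubes at $x$ lies in $\Lambda$.
By Step 2 it contains a site where $a\ge\tau$. That site is at most $dr_x$ steps
from $x$, and Step 1 gives $a_x\ge m_x$.
\end{proof}

We fix a sample for which Proposition \ref{amp} holds. By the multiparameter
ergodic theorem \cite{Kr}, we may also assume that, for $q=4,8$ and every
continuous $\psi$ on $[0,1]^d$,
\begin{equation}\label{erg}
L^{-d}\sum_{x\in\Lambda}m_x^{-q}\psi(x/L)\longrightarrow\mathbb E\,m_0^{-q}\int\psi.
\end{equation}

\section{The minimization class and the upper bound}

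For $p,q\in\R^d$ define
\[
H(p,q;a)=\begin{pmatrix}h_{p+q}&a\\a&-h_{p-q}\end{pmatrix}.
\]
The flux $p$ is seen with the same sign in both blocks. We first show that it has a
negligible effect.

\begin{lemma}\label{fluxfree}
Uniformly for $L^{-1/4}\le a\le U$, $p\in\R^d$ and $q$ in a bounded set,
\[
\Tr f_T(H(p,q;a))=\Tr f_T(H(0,q;a))+o(1).
\]
Consequently $\min\wF_\phi=E_L+o(1)$ and $\min\F_\phi\ge E_L-o(1)$, uniformly in
$\phi$.
\end{lemma}

\begin{proof}
Let $\sigma_1$ exchange the two components of $\C^\Lambda\oplus\C^\Lambda$. Then
\[
\operatorname{Re}\langle\psi,\sigma_1H(p,0;a)\psi\rangle
=\langle\psi,a\psi\rangle\ge L^{-1/4}\|\psi\|^2.
\]
Also $\|H(p,q;a)-H(p,0;a)\|\le C|q|/L$. So, for large $L$, the spectrum of
$H(p,q;a)^2$ lies in $[\frac14L^{-1/2},b^2]$.

The function $z\mapsto f_T(\sqrt z)$ is holomorphic and bounded in the disc
$|z-b^2|<b^2$. Its Taylor polynomial at $b^2$ of degree $\lfloor(L-1)/2\rfloor$
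approximates it on that interval with error at most $C\sqrt L\,e^{-c\sqrt L}$. For
$k<L$, the trace of $H(p,q;a)^k$ is a sum over closed walks with zero total
displacement, so it does not depend on $p$. This proves the first claim.

We have $\wH_a=H(\phi,0;a)$. Applying the first claim to $a_\phi$ and to $a_0$
gives $\min\wF_\phi=\min\wF_0+o(1)$. By Lemmas \ref{split} and \ref{phase},
$\min\wF_0=\min F_0=E_L$ and $\min\F_\phi\ge\min\wF_\phi$.
\end{proof}

\begin{proposition}\label{upper}
For $n$ and $\phi$ in bounded sets and $L$ large, there is
$\Gamma\in\mathcal S_n$ with
\[
\F_\phi(\Gamma)\le E_L+|\phi-\pi n|^2L^{d-2}+o(1).
\]
\end{proposition}

\begin{proof}
Let $w_x=e^{2\pi in\cdot x/L}$ and $\Delta=a_0w$, and let $\Gamma$ be the Fermi
state of $H_\Delta$.

\step1{The energy.}
Put $q=\phi-\pi n$. Since $\bar h_\phi=h_{-\phi}$ and
$wh_{-\phi}\bar w=h_{2\pi n-\phi}$, conjugation by $\operatorname{diag}(1,w)$
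transforms $H_\Delta$ into $H(\pi n,q;a_0)$. By Lemma \ref{fluxfree}, we may replace
$\pi n$ by $0$ with an error $o(1)$.

The matrices $H(0,\pm q;a_0)$ are complex conjugates, so they have the same
spectrum. Their average differs from $H(0,0;a_0)$ by at most $|q|^2/L^2$ in norm.
The function $f_T$ is convex and $\frac12$-Lipschitz, and the matrices have size
$2L^d$. Hence
\[
\Tr f_T(H(0,q;a_0))\ge\Tr f_T(H(0,0;a_0))-|q|^2L^{d-2}.
\]
With the equality case of \eqref{spl}, we conclude that
\begin{equation}\label{test}
\F_\phi(\Gamma)+\frac{\|\Delta-\Delta_\Gamma\|^2}U=F_\phi(\Delta)
\le E_L+|q|^2L^{d-2}+o(1).
\end{equation}

\step2{The winding number.}
In this step the constants depend on the bounds for $n$ and $\phi$. By \eqref{test}
and Lemma \ref{fluxfree}, $\|\Delta-\Delta_\Gamma\|^2\le CL^{d-2}$. Let $v$ be as in
\eqref{W} and put $\zeta=v-w$. Since $a_0\ge L^{-1/4}\ge2/L$, we have
$|\zeta|\le4|\Delta_\Gamma-\Delta|/a_0$. Hence $\|\zeta\|^2\le CL^{d-3/2}$.

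In the expansion of $\sum_x\im(\bar v_xv_{x+e_j})$, the terms linear in $\zeta$ add
up to $\sum_x\im(\bar\zeta_x(w_{x+e_j}-w_{x-e_j}))$. Therefore
\[
\Big|W_j(\Gamma)-\frac L{2\pi}\sin\frac{2\pi n_j}L\Big|
\le CL^{-d}\sum_x|\zeta_x|+CL^{1-d}\|\zeta\|^2=o(1),
\]
and $\Gamma\in\mathcal S_n$.
\end{proof}

\section{Lower bound and quantization of the winding number}

\begin{proposition}\label{lower}
For large $L$ and all $\phi$ and $\Gamma$, the field $v$ of \eqref{W} satisfies
\begin{equation}\label{GL}
\sum_xm_x^4\Big((1-|v_x|)^2+\sum_j\big|v_{x+e_j}-e^{2i\phi_j/L}v_x\big|^2\Big)
\le C\big(\F_\phi(\Gamma)-E_L+o(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta_\Gamma=au$. By Lemma \ref{convex} and the minimality of $a_\phi$,
\[
\wF_\phi(a)\ge\wF_\phi(a_\phi)+c\|a^2-a_\phi^2\|^2.
\]
Together with Lemmas \ref{split}, \ref{phase} and \ref{fluxfree}, this gives
\begin{equation}\label{GL0}
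\F_\phi(\Gamma)-E_L+o(1)\ge c\|a^2-a_\phi^2\|^2
+c\sum_{x,j}a_xa_{x+e_j}\big|u_{x+e_j}-e^{2i\phi_j/L}u_x\big|^2.
\end{equation}
Fix $x$. By \eqref{ampb}, $a_\phi\ge\theta m_x\ge2/L$ at $x$ and at the sites
$x+e_j$. If $a\ge a_\phi/2$ at all these sites, then $v=u$ there and
$a_xa_{x+e_j}\ge cm_x^4$. The term of index $x$ in \eqref{GL} is then controlled by
the last sum in \eqref{GL0}. Otherwise $(a^2-a_\phi^2)^2\ge cm_x^4$ at one of these
sites, while the bracket in \eqref{GL} is at most $4d+1$. Summing over $x$ proves
the result.
\end{proof}

\begin{proposition}\label{quant}
There is a deterministic $c_*>0$ with the following property. Suppose that, along a
sequence $L\to\infty$,
\[
\phi^L\to\phi,\qquad L^{2-d}\big(\F_{\phi^L}(\Gamma^L)-E_L\big)\to\mathsf e<\infty.
\]
Then, along a subsequence, $W(\Gamma^L)\to k\in\Z^d$, and
$\mathsf e\ge c_*|\phi-\pi k|^2$.
\end{proposition}

\begin{proof}
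On $\mathbb T^d=(\R/\Z)^d$ define $v^L(y)=v_{\lfloor Ly\rfloor}$ and
$m^L(y)=m_{\lfloor Ly\rfloor}$. Put
\[
D_jv^L=L\big(v^L(\cdot+e_j/L)-v^L\big),\qquad
g_j^L=D_jv^L-L\big(e^{2i\phi^L_j/L}-1\big)v^L.
\]
Inequality \eqref{GL} becomes
\begin{equation}\label{resc}
\int_{\mathbb T^d}(m^L)^4\Big(L^2(1-|v^L|)^2+\sum_j|g_j^L|^2\Big)\le C\mathsf e+o(1).
\end{equation}

\step1{Compactness.}
By \eqref{erg}, $(m^L)^{-2}$ is bounded in $L^4$. H\"older's inequality and
\eqref{resc} then bound $g_j^L$, $D_jv^L$ and $L(1-|v^L|)$ in $L^{4/3}$. So $v^L$ is
bounded in $BV$, and $|v^L|\le1$. Along a subsequence,
\[
v^L\to v\ \text{ in }L^4,\qquad|v|=1,\qquad
D_jv^L\rightharpoonup\partial_jv\ \text{ in }L^{4/3}.
\]
It follows that
\[
2\pi W_j(\Gamma^L)=\int\im(\bar v^LD_jv^L)\longrightarrow
\int\im(\bar v\,\partial_jv)=:2\pi k_j.
\]

\step2{The limit has finite Dirichlet energy.}
For continuous $\psi$, the Cauchy-Schwarz inequality, \eqref{resc} and \eqref{erg}
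give
\[
\Big|\int(\partial_jv-2i\phi_jv)\psi\Big|^2=\lim\Big|\int g_j^L\psi\Big|^2
\le C\mathsf e\;\mathbb E\,m_0^{-4}\int|\psi|^2.
\]
Hence $v\in H^1(\mathbb T^d;S^1)$. Since
$\im(\bar v(\partial_jv-2i\phi_jv))=\im(\bar v\,\partial_jv)-2\phi_j$, we also get
\[
|2\pi k_j-2\phi_j|^2\le\|\partial_jv-2i\phi_jv\|_{L^2}^2
\le C\mathsf e\;\mathbb E\,m_0^{-4}.
\]
This is the asserted energy bound.

\step3{The limit $k$ is an integer vector.}
Let $A_j=\im(\bar v\,\partial_jv)\in L^2$. In the sense of distributions,
\[
\partial_lA_j-\partial_jA_l=2\im(\partial_l\bar v\,\partial_jv)=0,
\]
because all derivatives of $v$ are real multiples of $iv$. Thus
$\int_0^1A_j\,dy_j$ does not depend on the other variables, and it equals
$2\pi k_j$. On almost every line in the direction $e_j$, $v$ is an $H^1$ loop in
$S^1$, so this integral belongs to $2\pi\Z$.
\end{proof}

\section{Conclusion}

\noindent\underline{Proof of Theorem \ref{main}.}
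If (ii) failed, there would be a sequence contradicting Proposition \ref{quant}.
The upper bound in (i) is Proposition \ref{upper}, with $\pi n$ a point of
$\pi\Z^d$ nearest to $\phi$. The lower bound is (ii), applied to a minimizer with a
larger value of $M$.

For (iii), let $\Gamma_n$ minimize $\F_\phi$ on the compact set $\mathcal S_n$.
Proposition \ref{upper} shows that this set is nonempty and gives the upper bound
on the energy. By (ii), $W(\Gamma_n)=k+o(1)$ with $k\in\Z^d$, and the constraint in
\eqref{class} forces $k=n$. The lower bound on the energy follows from (ii). Since
$W$ is continuous and $|W(\Gamma_n)-n|<\frac12$, the set $\mathcal S_n$ contains a
neighborhood of $\Gamma_n$ in the set of states. So $\Gamma_n$ is a local
minimizer.

For (iv), minimize $\mathcal G$ on $\mathcal S_n\times\{|\phi-\pi n|\le1\}$. The
test state of Proposition \ref{upper} with $\phi=\pi n$ shows that the minimizer
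satisfies
\[
\F_\phi(\Gamma)\le\mathcal G(\Gamma,\phi)
\le E_L+\tfrac12\pi^2|n|^2\kappa_L+o(1)\le E_L+\tfrac14c_*L^{d-2}+o(1).
\]
By (ii), $W(\Gamma)=n+o(1)$ and \eqref{fluxq} holds. In particular
$|\phi-\pi n|\le\frac12+o(1)$. Neither constraint is saturated, so
$(\Gamma,\phi)$ is a local minimizer. Stationarity in $\phi$ gives
$-\nabla_\phi\F_\phi(\Gamma)=\kappa_L\phi$, and $\phi\neq0$ when $n\ne0$. \qed

\medskip
The barrier stated after the theorem follows in the same way. Along a path on which
$\mathcal G\le E_L+c_*L^{d-2}$ and $|\phi-\pi n|\le1$, item (ii) and continuity keep
$W=n+o(1)$. At $|\phi-\pi n|=1$, item (ii) then gives
$\mathcal G\ge E_L+(c_*-o(1))L^{d-2}$.

\medskip
\noindent\underline{Proof of Proposition \ref{range}.}
For fixed $f$ and $J$, the left side of \eqref{unst} is a uniform limit of
polynomials in finitely many values of $V'$. It is therefore continuous in the
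product topology. Almost surely the translates of $V$ are dense in
$\Sigma^{\Z^d}$, whence $\lambda_T(V)=\lambda_T$.

For (a), choose $s\in\Sigma$ with $|s-\mu|<2d$, and take $V'\equiv s$. Let
$\epsilon(k)=s-\mu-2\sum_j\cos k_j$. Normalized indicator functions of large cubes
give
\[
\lambda_T\ge\sum_y\chi^{V'}(0,y)
=\int_{[-\pi,\pi]^d}\frac{\tanh(\epsilon(k)/2T)}{2\epsilon(k)}\,\frac{dk}{(2\pi)^d}.
\]
The integrand increases to $1/(2|\epsilon(k)|)$ as $T\downarrow0$. The function
$\epsilon$ is Lipschitz and changes sign, so the measure of $\{|\epsilon|<t\}$ is at
least a constant times $t$ for small $t$. Hence the integral tends to $+\infty$,
and it is infinite at $T=0$.

For (b), let $\chi_L(x,y)=2\int|G(x,y)|^2d\nu$ be the susceptibility on the torus.
Lemma \ref{phase}, \eqref{det2} and $\log\det(1+R^*R)\le\|R\|_\HS^2$ give
\begin{equation}\label{normal}
F_\phi(\Delta)\ge F_\phi(0)+\frac{\|a\|^2}U-\sum_{x,y}\chi_L(x,y)a_xa_y,
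\qquad a=|\Delta|.
\end{equation}
Since $\omega\ge\pi T>0$, the Combes-Thomas estimate \cite{CT} gives
$|G(x,y)|\le C\omega^{-1}e^{-c|x-y|}$. Restrict the last sum in \eqref{normal} to a
cube with $\ell$ sites per side, add over all positions of the cube, and divide by
$\ell^d$. By the exponential decay, this reproduces the sum up to
$C\|a\|^2/\ell$.

For fixed $\ell$, polynomial approximation of the resolvent shows that, on each
cube, $\chi_L$ is within $o(1)$ of $\chi^{V'}$, where $V'\in\Sigma^{\Z^d}$ is the
periodic extension of $V|_\Lambda$. The sum is therefore at most
$(\lambda_T+C/\ell+o(1))\|a\|^2$. For $\ell$ and then $L$ large, \eqref{normal}
shows that $\Delta=0$ is the only minimizer of $F_\phi$. By Lemma \ref{split},
every minimizer of $\F_\phi$ has $\Delta_\Gamma=0$.

Finally, $F_\phi(0)=-2\Tr f_T(h_\phi)$, and $f_T$ is holomorphic near $[-b,b]$. It
is thus within $Ce^{-cL}$ of a polynomial of degree less than $L$ on that interval.
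The trace of such a polynomial of $h_\phi$ does not depend on $\phi$. Hence
$\min\F_\phi=E_L+o(1)$. \qed

\end{document}
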